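\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{latexsym,amsfonts,amsmath}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lmma}[dfn]{Lemma}
\newtheorem{ppsn}[dfn]{Proposition}
\newtheorem{crlre}[dfn]{Corollary}
\newtheorem{rmrk}[dfn]{Remark}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\clq}{{\cal Q}}
\newcommand{\cll}{{\cal L}}
\newcommand{\ot}{\otimes}
\newcommand{\id}{{\rm id}}
\newcommand{\pf}{\noindent{\it Proof:}\\}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}
\begin{center}
{\Large\bf Rigidity of isometric actions of compact quantum groups on compact,
connected Riemannian manifolds via the geodesic equation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let a compact quantum group $\clq$ have a faithful isometric action on a compact,
connected Riemannian manifold $M$. We give a short, elementary proof of the theorem of
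Goswami and Joardar that $\clq$ is commutative, so that the quantum isometry group of
$M$ is $C(ISO(M))$. Once $M$ is embedded in $\IR^N$ by eigenfunctions, the action is
given by an orthogonal matrix $u$ over $\clq$. For a geodesic $\gamma$ of the embedded
manifold, the curve $u\gamma$ again solves the geodesic equation, and its initial
position commutes with its initial velocity. Gronwall's inequality does the rest.
The same argument proves Goswami's later theorem on smooth actions.
\end{abstract}

\section{Introduction}

A classical space can have more symmetries than any group accounts for. Wang
\cite{wang} found that a set with at least four points has a quantum permutation group
which is genuine, i.e.\ noncommutative as a $C^*$ algebra, and Huang \cite{huang1}
constructed faithful actions of genuine compact quantum groups on connected compact
spaces. Huang's spaces are singular. For Riemannian manifolds, Goswami \cite{goswami}
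defined isometric actions and the quantum isometry group by means of the Laplacian.
Computations for spheres and tori produced only classical groups, Banica, Bhowmick and
De Commer \cite{bbd} excluded a large class of quantum groups, and Goswami
\cite{rigidity} conjectured that a compact connected manifold admits no genuine smooth
quantum symmetry. Goswami and Joardar \cite{gj} settled the isometric case:

\medskip
\noindent{\bf Theorem I}\\
{\it If a compact quantum group $\clq$ has a faithful isometric action on a compact,
connected Riemannian manifold $M$, then $\clq$ is a commutative $C^*$ algebra. More
precisely, $\clq\cong C(G)$ for a compact Lie group $G$ acting smoothly, by isometries,
on $M$.}
\medskip

Their proof lifts the action to differential forms, to the orthonormal frame bundle and
finally to a tubular neighbourhood of an isometric embedding of that bundle. Along the
way it establishes the commutativity of partial derivatives of all orders. Building on
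that work, Goswami \cite{smooth} proved the full conjecture, using Brownian stopping
times to average a Riemannian metric. Our purpose is to prove Theorem I directly, with
no lifting of the action, no higher order commutativity and no probability.

\begin{rmrk}
Related rigidity theorems are due to Etingof and Walton \cite{ew}, for semisimple Hopf
algebras acting on commutative domains, and to Chirvasitu \cite{chirvasitu} and
Chirvasitu and Goswami \cite{cg}, for actions preserving the geodesic distance. None of
these results, and no result of \cite{gj} or \cite{smooth}, is used below.
\end{rmrk}

The model for the argument is the classical fact that an isometry is determined by its
value and its differential at one point, because it carries geodesics to geodesics.
There are three steps.

(a) We embed $M$ in $\IR^N$ so that the action becomes $x\mapsto ux$, where $u$ is an
orthogonal matrix with entries in $\clq$. For each $x\in M$ the $N$ components of $ux$
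commute with one another.

(b) Two short computations with the relation $u^*u=1$ show that the components of $ux$
commute with those of $uv$ for $v\in T_xM$, and that the action conjugates the
projection onto the tangent space by $u$.

(c) It follows that $u\gamma$ satisfies the geodesic equation whenever $\gamma$ does.
Whatever commutes with the initial data of this equation commutes with the solution.
Hence the components of $ux$ and $uy$ commute for all $x,y\in M$.

\begin{rmrk}
Step (a) is not new. The unitary representation on the eigenspaces comes from
\cite{goswami}, and orthogonal actions on subsets of $\IR^N$ are studied in
\cite{metric}. The introduction of \cite{gj} considers such a linear embedding and sets
it aside, since the commutation relations are then available only at points of $M$.
What we add, and have not found in the literature, is that these relations suffice.
Lemma \ref{velocity} and Corollary \ref{geodesic} are extrinsic counterparts of the
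first order commutativity and of the compatibility with the Levi-Civita connection
proved in Sections 3 and 4 of \cite{gj}. Proving commutativity by a vanishing sum of
squares is a familiar device, used in \cite{gj} and in the study of fixed points of
completely positive maps \cite{bjkw}. The Fourier calculus of Lemma \ref{calculus} is
standard in the theory of derivations \cite[Section 3.2]{br}, and Fourier inversion
also appears in \cite{gj}.
\end{rmrk}

Section 2 fixes the definitions and lists the textbook facts we need. Section 3
contains step (b) and the geodesic equation, and Section 4 contains step (a). In
Section 5 we prove Theorem I, and then explain how the same proof covers smooth actions.

\section{Preliminaries}

\subsection{Notational convention}
Throughout, $M$ is a compact, connected, smooth manifold of dimension $n$. As in the
definition of isometric actions in \cite{gj}, it has no boundary. Tensor products of
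$C^*$ algebras are minimal, and $C(M)\ot\clq$ is identified with $C(M,\clq)$. For a
unital $*$-homomorphism $\alpha:C(M)\to C(M,\clq)$ and $x\in M$ we write
$\alpha_x(f)=\alpha(f)(x)$. Thus $\alpha_x:C(M)\to\clq$ is a unital $*$-homomorphism,
and its range is commutative. We apply $\alpha_x$ to matrices entry by entry, and to
functions on a set containing $M$ by restricting them first. The indices $a,b,c,d$ run
from $1$ to $N$.

\subsection{Compact quantum groups and their actions}
A compact quantum group (CQG) is a unital $C^*$ algebra $\clq$ together with a
coassociative unital $*$-homomorphism $\Delta:\clq\to\clq\ot\clq$ for which both
$\Delta(\clq)(1\ot\clq)$ and $\Delta(\clq)(\clq\ot1)$ have dense span \cite{woro}. If
$\clq$ is commutative, then $\clq=C(G)$ for a compact group $G$, with
$\Delta(q)(g,g')=q(gg')$.

\begin{dfn}
An action of $\clq$ on $M$ is a unital $*$-homomorphism $\alpha:C(M)\to C(M,\clq)$ such
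that $(\alpha\ot\id)\alpha=(\id\ot\Delta)\alpha$ and $\alpha(C(M))(1\ot\clq)$ has dense
span in $C(M,\clq)$. It is faithful if the elements $\alpha_x(f)$, with $x\in M$ and
$f\in C(M)$, generate the $C^*$ algebra $\clq$.
\end{dfn}

\subsection{Basics of embedded manifolds}\label{basics}
We use three standard facts.

\smallskip
\noindent(F1) {\it A subspace of $C^\infty(M)$ which is $C^1$-dense and stable under
complex conjugation contains the components of an embedding of $M$ in a Euclidean
space.} This follows from Whitney's theorem and the $C^1$-openness of the set of
embeddings \cite[Chapters 1, 2]{hirsch}. Note also that if the components of an
embedding lie in the span of real smooth functions $e_1,\dots,e_N$, then
$(e_1,\dots,e_N)$ is an injective immersion, hence itself an embedding.

\smallskip
\noindent(F2) {\it If $M\subset\IR^N$, there is a compactly supported smooth map
$r:\IR^N\to\IR^N$ such that, for $x\in M$, $r(x)=x$ and the Jacobian matrix of $r$ at
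$x$ is the orthogonal projection onto $T_xM$.} One cuts off the nearest point
retraction of a tubular neighbourhood \cite[Chapter 4]{hirsch}. We write $P$ for the
Jacobian matrix, so that $P_{ab}=\partial_br_a\in C_c^\infty(\IR^N)$.

\smallskip
\noindent(F3) {\it If $M\subset\IR^N$, any two of its points are joined by a geodesic
of the induced metric, i.e.\ by a smooth curve $\gamma:[0,1]\to M$ with
$P(\gamma)\gamma''=0$} (Hopf--Rinow). Differentiating $\gamma'=P(\gamma)\gamma'$, we
can write the geodesic equation as
\begin{equation}\label{classical}
\gamma''=(P\circ\gamma)'\,\gamma'.
\end{equation}

\section{Orthogonal homomorphisms}

In this section $M$ is a submanifold of $\IR^N$, with coordinate functions
$e_a(x)=x_a$, and $\clq$ is any unital $C^*$ algebra.

\begin{dfn}
A unital $*$-homomorphism $\alpha:C(M)\to C(M,\clq)$ is called orthogonal if there is a
matrix $u=(u_{ab})\in M_N(\clq)$ with self-adjoint entries such that $u^*u=1$ and
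\[
\alpha_x(e_a)=(ux)_a=\sum_b u_{ab}x_b\qquad(x\in M).
\]
\end{dfn}

Fix such $\alpha$ and $u$. Since $\sum_au_{ab}u_{ac}=\delta_{bc}1$, we have
\begin{equation}\label{gram}
\sum_a(uy)_a(uz)_a=\langle y,z\rangle1\qquad(y,z\in\IR^N).
\end{equation}
To a smooth curve $\gamma$ in $M$ we attach its {\it position} and {\it velocity}
\[
X(t)=u\gamma(t),\qquad V(t)=X'(t)=u\gamma'(t).
\]
Their components are self-adjoint elements of $\clq$. For each $t$, the elements
$X_a(t)=\alpha_{\gamma(t)}(e_a)$ commute with one another.

\subsection{Position commutes with velocity}

\begin{lmma}\label{velocity}
For every smooth curve in $M$ and all $a,b,t$, we have $[X_a(t),V_b(t)]=0$.
\end{lmma}
\pf
Put $x=\gamma(t)$ and $v=\gamma'(t)$. The derivative of $X_aX_b=X_bX_a$ is
\[
V_aX_b+X_aV_b=V_bX_a+X_bV_a.
\]
Multiply on the right by $X_a$ and sum over $a$. By (\ref{gram}) and $X_bX_a=X_aX_b$,
the first and the last terms both become $\langle v,x\rangle X_b$. They cancel, leaving
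\begin{equation}\label{sandwich}
\sum_aX_aV_bX_a=|x|^2V_b.
\end{equation}
Now expand:
\[
\sum_{a,b}[X_a,V_b]^*[X_a,V_b]
=\sum_{a,b}\Big(V_bX_a^2V_b-V_b(X_aV_bX_a)-(X_aV_bX_a)V_b+X_aV_b^2X_a\Big).
\]
By (\ref{gram}) and (\ref{sandwich}), each of the four products sums to $|x|^2|v|^21$.
So the left side is zero, and with it every $[X_a,V_b]$.\qed

\begin{lmma}\label{calculus}
Let $F\in C_c^\infty(\IR^N)$. There is a constant $C_F$ such that, for every smooth
curve $\gamma$ in $M$ and every $\theta\in\clq$,

{\rm(i)} $\displaystyle\frac{d}{dt}\,\alpha_{\gamma(t)}(F)
=\sum_c\alpha_{\gamma(t)}(\partial_cF)\,V_c(t)$,

{\rm(ii)} $\displaystyle\big\|[\theta,\alpha_{\gamma(t)}(F)]\big\|
\le C_F\sum_c\big\|[\theta,X_c(t)]\big\|$.
\end{lmma}
\pf
Write $F(x)=\int\hat F(\xi)e^{i\langle\xi,x\rangle}d\xi$, with $\hat F$ rapidly
decreasing. The integral converges in $C(M)$, so
\[
\alpha_{\gamma(t)}(F)=\int\hat F(\xi)\,e^{iA}\,d\xi,\qquad
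\mbox{where }A=\sum_c\xi_cX_c(t)=A^*.
\]
By Lemma \ref{velocity}, $A$ commutes with $A'=\sum_c\xi_cV_c(t)$, whence
$(e^{iA})'=ie^{iA}A'$. Differentiation under the integral sign gives (i), because
$\widehat{\partial_cF}=i\xi_c\hat F$. The identity
$[\theta,e^{iA}]=i\int_0^1e^{isA}[\theta,A]e^{i(1-s)A}ds$ shows that
$\|[\theta,e^{iA}]\|\le\|[\theta,A]\|$. This gives (ii), with
$C_F=\int|\xi|\,|\hat F(\xi)|\,d\xi$.\qed

\subsection{The tangent projection and the geodesic equation}

\begin{lmma}\label{projection}
For every $x\in M$, we have $\alpha_x(P)=uP(x)u^*$.
\end{lmma}
\pf
Both $\Pi=\alpha_x(P)$ and $R=uP(x)u^*$ are projections in $M_N(\clq)$. Given
$v\in T_xM$, choose a curve through $x$ with velocity $v$, and apply Lemma
\ref{calculus}(i) to $F=r_a$. As $r_a=e_a$ on $M$, the result is $uv=\Pi uv$. The
columns of $P(x)$ lie in $T_xM$, so $R=\Pi R$. Hence $S=\Pi-R$ is a projection. On the
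other hand,
\[
\sum_a\Pi_{aa}=\alpha_x({\rm tr}\,P)=n1,\qquad
\sum_aR_{aa}=\sum_{b,c}P_{bc}(x)\sum_au_{ab}u_{ac}={\rm tr}\,P(x)\,1=n1.
\]
Therefore $\sum_{a,b}S_{ba}^*S_{ba}=\sum_aS_{aa}=0$, i.e.\ $S=0$.\qed

\begin{crlre}\label{geodesic}
If $\gamma$ is a geodesic of $M\subset\IR^N$, then
\begin{equation}\label{quantum}
X_a'=V_a,\qquad V_a'=\sum_{b,c}\alpha_{\gamma(t)}(\partial_cP_{ab})\,V_cV_b.
\end{equation}
\end{crlre}
\pf
By (\ref{classical}), $u^*u=1$ and Lemma \ref{projection},
\[
V'=u\gamma''=\big(u\,(P\circ\gamma)\,u^*\big)'\,u\gamma'
=\Big(\frac{d}{dt}\,\alpha_{\gamma(t)}(P)\Big)V.
\]
Now apply Lemma \ref{calculus}(i) to $F=P_{ab}$.\qed

\section{Isometric actions are orthogonal}

Let $M$ be Riemannian, with Laplacian $\cll=-d^*d$ and with volume measure $dx$
normalized to have mass $1$. The eigenspaces of $\cll$ are finite dimensional, mutually
orthogonal subspaces of $C^\infty(M)$, stable under conjugation, and $\ker\cll$ consists
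of the constants. Their span is dense in $C^\infty(M)$, by elliptic regularity and the
Sobolev embedding theorem.

\begin{dfn}[\cite{goswami,gj}]
An action $\alpha$ of a CQG $\clq$ on $M$ is isometric if it maps $C^\infty(M)$ into
$C^\infty(M,\clq)$ and $(\id\ot\phi)\alpha$ commutes with $\cll$ on $C^\infty(M)$ for
each state $\phi$ of $\clq$.
\end{dfn}

\begin{lmma}\label{linear}
If $\alpha$ is an isometric action, then $M$ has an embedding in some $\IR^N$, with
linearly independent coordinate functions, for which $\alpha$ is orthogonal.
\end{lmma}
\pf
For a finite sum $E$ of eigenspaces, let $p_E$ be the $L^2$-orthogonal projection onto
$E$. It is a bounded operator on $C(M)$. Each $(\id\ot\phi)\alpha$ preserves every
eigenspace, so it commutes with $p_E$ on eigenfunctions, and by density on $C(M)$. As
states separate the points of $\clq$,
\begin{equation}\label{commute}
(p_E\ot\id)\circ\alpha=\alpha\circ p_E.
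\end{equation}
For $E=\ker\cll$ this says that $\int\alpha_x(f)\,dx=(\int f\,dx)1$ for all $f\in C(M)$.

By (F1) we can choose $E$ so large that a real orthonormal basis $e_1,\dots,e_N$ of $E$
embeds $M$ in $\IR^N$. By (\ref{commute}), $\alpha(e_a)=\sum_be_b\ot u_{ab}$ with
$u_{ab}\in\clq$. The $u_{ab}$ are self-adjoint because the $e_a$ are real, and
\[
(uu^*)_{ab}=\sum_cu_{ac}u_{bc}=\int\alpha_x(e_ae_b)\,dx=\delta_{ab}1.
\]
Next apply $p_E\ot\id$ to the dense span of $\alpha(C(M))(1\ot\clq)$. By
(\ref{commute}), the elements
\[
\sum_a\alpha(e_a)(1\ot q_a)=\sum_be_b\ot(u^*q)_b\qquad(q\in\clq^N)
\]
are dense in $E\ot\clq$. Thus $u^*\clq^N$ is dense in $\clq^N$. Since
$(1-u^*u)u^*=0$, we conclude that $u^*u=1$.\qed

The embedding need not be isometric, and this does no harm: the geodesics used below are
those of the metric induced from $\IR^N$.

\section{Main result}

\subsection{Commutativity}

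\begin{ppsn}\label{key}
Let $M\subset\IR^N$ be a compact connected submanifold, $\clq$ a unital $C^*$ algebra
and $\alpha:C(M)\to C(M,\clq)$ an orthogonal homomorphism. Then
$[\alpha_x(f),\alpha_y(g)]=0$ for all $x,y\in M$ and $f,g\in C(M)$.
\end{ppsn}
\pf
By (F3) there is a geodesic $\gamma:[0,1]\to M$ from $x$ to $y$. Fix an index $d$, let
$\delta=[X_d(0),\,\cdot\,]$, and put
\[
\varphi(t)=\sum_a\Big(\|\delta(X_a(t))\|+\|\delta(V_a(t))\|\Big).
\]
The $X_a(0)$ commute, so Lemma \ref{velocity} gives $\varphi(0)=0$. Apply the bounded
derivation $\delta$ to (\ref{quantum}). Writing
$T_{abc}=\alpha_{\gamma(t)}(\partial_cP_{ab})$, we get $\delta(X_a)'=\delta(V_a)$ and
\[
\delta(V_a)'=\sum_{b,c}\Big(\delta(T_{abc})V_cV_b+T_{abc}\,\delta(V_c)V_b
+T_{abc}V_c\,\delta(V_b)\Big).
\]
The norms of $T_{abc}$ and $V_b$ are bounded on $[0,1]$, and by Lemma
\ref{calculus}(ii) the norm of $\delta(T_{abc})$ is at most a constant times
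$\varphi$. Integrating from $0$, we find a constant $K$ such that
\[
\varphi(t)\le K\int_0^t\varphi(s)\,ds\qquad(0\le t\le1).
\]
By Gronwall's inequality $\varphi=0$. In particular $X_d(0)=\alpha_x(e_d)$ commutes
with $X_a(1)=\alpha_y(e_a)$, for all $a$ and $d$. This is enough, since $1$ and the
$e_a$ generate $C(M)$ by the Stone--Weierstrass theorem.\qed

\begin{thm}[Theorem I]\label{main}
Let $\alpha$ be a faithful isometric action of a CQG $\clq$ on a compact, connected
Riemannian manifold $M$. Then $\clq\cong C(G)$ for a compact Lie group $G$, and $\alpha$
comes from a faithful smooth action of $G$ by isometries.
\end{thm}
\pf
{\it Step 1.} By Lemma \ref{linear} and Proposition \ref{key}, the elements
$\alpha_x(f)$ all commute. They generate $\clq$, so $\clq$ is commutative, say
$\clq=C(G)$.

\smallskip
\noindent{\it Step 2.} Keep the embedding of Lemma \ref{linear}. For $g\in G$ and
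$x\in M$, the character $f\mapsto\alpha_x(f)(g)$ is evaluation at a point $xg\in M$,
and $xg=u(g)x$ with $u(g)\in O(N)$. Coassociativity reads $(xg)g'=x(gg')$. As $M$ spans
$\IR^N$, the continuous map $g\mapsto u(g)^{T}$ is a homomorphism. It is injective by
faithfulness. So $G$ is a closed subgroup of $O(N)$ acting linearly, hence smoothly and
faithfully, on $M$.

\smallskip
\noindent{\it Step 3.} Evaluation at $g$ is a state, so composition with the
diffeomorphism $x\mapsto xg$ commutes with $\cll$. Since
$2|df|^2=\cll(f^2)-2f\cll(f)$ for real $f$, this diffeomorphism is an isometry.\qed

\begin{crlre}
The quantum isometry group of a compact, connected Riemannian manifold $M$ is
$C(ISO(M))$.
\end{crlre}
\pf
The quantum isometry group is the universal CQG acting faithfully and isometrically on
$M$. The action of $C(ISO(M))$ is of this kind, and by Theorem \ref{main} every such
action is its restriction to a closed subgroup.\qed

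\subsection{Smooth actions}

The proof of Theorem I is complete. The Laplacian entered the proof of commutativity
only through Lemma \ref{linear}, so it costs little to recover the theorem of
\cite{smooth} as well. An action $\alpha$ is {\it smooth} if it maps $C^\infty(M)$ into
$C^\infty(M,\clq)$ and $\alpha(C^\infty(M))(1\ot\clq)$ has Fr\'echet dense span there.

Recall from \cite{woro} that the coefficients of the finite dimensional unitary
matrices $w=(w_{ij})$ over $\clq$ satisfying $\Delta(w_{ij})=\sum_kw_{ik}\ot w_{kj}$
span a dense Hopf $*$-algebra $\clq_0$, whose counit satisfies
$\epsilon(w_{ij})=\delta_{ij}$. The Haar state $h$ satisfies
$(\id\ot h)\Delta=(h\ot\id)\Delta=h(\cdot)1$ and is faithful on $\clq_0$. The proof
below uses Podle\'s' spectral subspaces \cite{podles} and the standard averaged
measure, as in \cite{huang2,metric}.

\begin{thm}[Goswami \cite{smooth}]
A CQG with a faithful smooth action on a compact, connected manifold $M$ is commutative.
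\end{thm}
\pf
By Proposition \ref{key} it suffices to make $\alpha$ orthogonal. For
$f\in C^\infty(M)$ and $w$ as above, put
\[
f_{ij}=(\id\ot h)\big(\alpha(f)(1\ot w_{ij}^*)\big)\in C^\infty(M).
\]
The map $\id\ot h:C^\infty(M,\clq)\to C^\infty(M)$ is continuous and onto, and the
$w_{ij}^*$ span $\clq_0$. Hence the functions $f_{ij}$ span a dense subspace of
$C^\infty(M)$. From coassociativity, the invariance of $h$ and the identity
$1\ot w_{ij}^*=\sum_k\Delta(w_{kj}^*)(w_{ki}\ot1)$ we get
$\alpha(f_{ij})=\sum_kf_{kj}\ot w_{ki}$. By (F1), finitely many of the families
$(f_{ij})_{i,j}$, together with their conjugates, span a space $E$ containing the
components of an embedding. It satisfies $\alpha(E)\subset E\ot\clq_0$ and
$(\id\ot\epsilon)\alpha=\id$ on $E$.

Choose a probability measure $dx$ of full support and set
$\mu(f)=\int h(\alpha_x(f))\,dx$. Then $\mu$ is a state with
$(\mu\ot\id)\alpha=\mu(\cdot)1$. If $0\ne f\in E$, then $\alpha(f)$ is a nonzero
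$\clq_0$-valued function, so $\mu(|f|^2)>0$. Let $e_1,\dots,e_N$ be a real basis of $E$
with $\mu(e_ae_b)=\delta_{ab}$. It embeds $M$ in $\IR^N$, and
$\alpha(e_a)=\sum_be_b\ot u_{ab}$ with self-adjoint $u_{ab}\in\clq_0$. As before,
$(uu^*)_{ab}=(\mu\ot\id)\alpha(e_ae_b)=\delta_{ab}1$. Finally, $u^*=u^T$ is the matrix
of the $\clq_0$-comodule $E$, so it is invertible, the inverse being obtained by
applying the antipode to its entries. Hence $u^*u=1$.\qed

\end{document}
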